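\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,bm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bcI}{\overline{\mathcal{I}}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\ep}{\mathbf{e}_p}
\newcommand{\one}{\mathbf{1}}
\newcommand{\balpha}{\bm{\alpha}}
\newcommand{\bbeta}{\bm{\beta}}
\newcommand{\mand}{\qquad\text{and}\qquad}

\begin{document}

\title[Double Character Sums without Incidence Bounds]{Double Character Sums with Intervals and Arbitrary Sets without Incidence Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the bound of Shkredov and Shparlinski on bilinear character sums over an interval and an arbitrary subset of a prime field. The incidence geometry of the original argument is replaced by the Parseval identity and the divisor bound. The proof also removes two terms from the bound, together with the restriction on the size of the set.
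\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and background}

Throughout, $p$ is a prime and $\chi$ is a nonprincipal multiplicative character of the field $\F_p$, with $\chi(0)=0$. Intervals consist of integers and are identified with their images in $\F_p$. Let $\cI=[1,X]$ and let $\cS\subseteq\F_p$ have $S\ge1$ elements. We study the sums
$$
W_\chi(\cI,\cS;\balpha,\bbeta)=\sum_{s\in\cS}\sum_{x\in\cI}\alpha_s\beta_x\chi(s+x),
$$
in which the complex weights are subject only to
\begin{equation}\label{eq:weights}
\max_{s\in\cS}|\alpha_s|\le1\mand\max_{x\in\cI}|\beta_x|\le1.
\end{equation}

Karatsuba~\cite{Kar} and Chang~\cite{Chang} found cancellation in sums of this kind when both $S$ and $X$ are below $p^{1/2}$. Shkredov and Shparlinski~\cite{ShkShp}, who also compare these two results, gave a bound that takes the additive structure of $\cS$ into account. Put $\bcI=[-X,X]$ and let $\E_3^+(\cS,\cS,\bcI)$ count the solutions of
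$$
s_1-s_2=t_1-t_2=x_1-x_2,\qquad s_1,s_2,t_1,t_2\in\cS,\quad x_1,x_2\in\bcI.
$$
Their main result~\cite[Theorem~1.1]{ShkShp} states that if $r\ge1$ is a fixed integer, $\cS\subseteq\F_p^*$,
\begin{equation}\label{eq:old cond}
S^2X\le p^2\mand p^{1/r}\le X<p^{1/2},
\end{equation}
then
\begin{equation}\label{eq:old}
W_\chi(\cI,\cS;\balpha,\bbeta)\ll SX\Delta^{1/(4r)}p^{o(1)}+S^{1/2}X,
\end{equation}
where
\begin{equation}\label{eq:Delta}
\Delta=\frac{\E_3^+(\cS,\cS,\bcI)\,p^{(r+1)/r}}{S^4X^3}
+\frac{p^{(r+2)/r}}{SX^{5/2}}+\frac{p^{(r+2)/r}}{S^2X^2}.
\end{equation}
Here and below, $U\ll V$ means that $|U|\le cV$ with $c$ depending at most on $r$.

The proof in~\cite{ShkShp} reduces the problem to counting collinear triples in $\F_p^2$, and these are counted with the point--plane incidence theorem of Rudnev~\cite{Rud}. This step produces the last two terms of~\eqref{eq:Delta}. Since then, an application of~\eqref{eq:old} to sums over primes has been improved by Kerr, Mohammadi and Shparlinski~\cite{KMS}, and a Szemer\'edi--Trotter theorem over $\F_p$ has been obtained by Lewko~\cite{Lew}. Further work on bilinear character sums is surveyed in~\cite[Section~1.2]{FSX}. However, we know of no other proof of~\eqref{eq:old} in the literature.

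Here we prove~\eqref{eq:old} with no incidence theorem or sum--product estimate. The only non-elementary input is the Weil bound, which plays the same role as in~\cite{ShkShp}.

\subsection{Main results}

It turns out that only the first term of~\eqref{eq:Delta} is needed.

\begin{theorem}\label{thm:main}
Let $r\ge1$ be a fixed integer and let $\cI=[1,X]$ with $p^{1/r}\le X<p/2$. For every set $\cS\subseteq\F_p$ of cardinality $S\ge1$ and all weights satisfying~\eqref{eq:weights},
$$
W_\chi(\cI,\cS;\balpha,\bbeta)\ll
SX\left(\frac{\E_3^+(\cS,\cS,\bcI)\,p^{(r+1)/r}}{S^4X^3}\right)^{1/(4r)}p^{o(1)}+S^{1/2}X.
$$
\end{theorem}

This contains~\eqref{eq:old} in the whole range~\eqref{eq:old cond}, since $p^{1/2}<p/2$ for $p\ge5$, while for $p\le3$ the bound~\eqref{eq:old} is trivial.

\begin{cor}\label{cor:range}
Let $X=p^{\zeta+o(1)}$ and $S=p^{\xi+o(1)}$ with fixed $\zeta,\xi\in(0,1)$. Suppose that either
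\begin{itemize}
\item[(i)] $\zeta+\xi+\max\{\zeta,\xi\}>1$, or
\item[(ii)] $\zeta+\xi>1/2$ and $\E_3^+(\cS,\cS,\bcI)\le S^2Xp^{o(1)}$.
\end{itemize}
Then there is $\delta=\delta(\zeta,\xi)>0$ such that, for large $p$ and all weights satisfying~\eqref{eq:weights},
$$
|W_\chi(\cI,\cS;\balpha,\bbeta)|\le SXp^{-\delta}.
$$
\end{cor}

\begin{rem}
To obtain a power saving from~\eqref{eq:old} one needs in addition that $\xi+5\zeta/2>1$. Thus for $\zeta=\xi$ the threshold in case~(ii) drops from $2/7$ to $1/4$. By~\cite[Lemma~2.9]{ShkShp}, which we use nowhere else, the energy condition in~(ii) holds for multiplicative subgroups when $\zeta=\xi<2/5$.
\end{rem}

\begin{rem}\label{rem:credit}
The outline of the proof (the Cauchy inequality, shifts by products $yz$, the H\"older inequality and the Weil bound) is Karatsuba's form~\cite{Kar} of the method of Burgess~\cite{Bur}. We take it, and essentially the choice of parameters, from~\cite{ShkShp}.

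The idea that replaces incidence geometry comes from Shao's work on unions of intervals~\cite[Proposition~1.3]{Shao}. There an interval is majorised by a function with only small frequencies, and the nonzero frequencies are controlled by the divisor bound. Shao credits this smoothing to Soundararajan. Lemma~\ref{lem:dilates} below is a version of that argument in two variables.

What we add is that smoothing in the single direction $(1,1)$ of $\F_p^2$ is enough, provided that the mean of the majorant is subtracted \emph{before} the H\"older inequality is applied. This deletes the line of frequencies on which the divisor argument fails, and it costs only the term $S^{1/2}X$. The majorant also takes the place of the transformation of Fouvry and Michel used in~\cite{ShkShp}, and the multipliers $y$ need not be prime.
\end{rem}

\section{Background from Fourier analysis and character sums}

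\subsection{A majorant of an interval}

Let $\ep(u)=\exp(2\pi iu/p)$. For a complex function $f$ on $\F_p^n$, with $n=1$ or $n=2$, we write
$$
\widehat f(a)=\sum_{u\in\F_p^n}f(u)\,\ep(-a\cdot u)\mand
\|f\|_q^q=\sum_{u\in\F_p^n}|f(u)|^q.
$$
The Parseval identity then reads $\|\widehat f\|_2^2=p^n\|f\|_2^2$. The indicator function of $\bcI$ is denoted by $\one_{\bcI}$.

The function $\psi$ below is a Fej\'er kernel with its constant term removed.

\begin{lemma}\label{lem:majorant}
Let $1\le X<p/2$. There is a real function $\psi$ on $\F_p$ such that
\begin{itemize}
\item[(i)] $\one_{\bcI}(x)\le 2\psi(x)+16X/p$ for all $x\in\F_p$;
\item[(ii)] $\|\psi\|_1\le16X$;
\item[(iii)] $\widehat\psi$ is supported on the residues of the integers $k$ with $0<|k|<p/(8X)$;
\item[(iv)] $|\widehat\psi(k)|\le16\,|\widehat{\one_{\bcI}}(k)|$ for all $k\in\F_p$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $K=\lceil p/(8X)\rceil$ and
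$$
\psi(x)=\Biggl|\frac1K\sum_{k=0}^{K-1}\ep(kx)\Biggr|^2-\frac1K
=\sum_{0<|k|<K}\frac{K-|k|}{K^2}\,\ep(kx).
$$
Since $K-1<p/(8X)$, we have~(iii), and also $|\widehat\psi|\le p/K\le8X$. The function $\psi+1/K$ is nonnegative and has sum $p/K$, so $\|\psi\|_1\le2p/K$, which gives~(ii).

For integers $|k|<K$ and $|x|\le X$ we have $\cos(2\pi kx/p)\ge1/\sqrt2$. Averaging over $0\le k<K$ shows that $\psi+1/K\ge1/2$ on $\bcI$, which gives~(i). Summing over $x\in\bcI$ shows that $\widehat{\one_{\bcI}}(k)\ge X/2$ for $|k|<K$, which gives~(iv).
\end{proof}

\subsection{On sums of dilates}

The next lemma says that certain dilates of a function are almost orthogonal. It is our substitute for the count of collinear triples; see Remark~\ref{rem:credit} for its origin.

\begin{lemma}\label{lem:dilates}
Let $1\le Y<p$ be an integer. Let $F$ be a complex function on $\F_p^2$ such that $\widehat F(a,b)=0$ unless $a+b$ is the residue of an integer $k$ with $0<|k|<p/(2Y)$. Then the function
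\begin{equation}\label{eq:nu}
\nu(\lambda,\mu)=\sum_{y=1}^YF(y\lambda,y\mu)
\end{equation}
satisfies $\|\nu\|_2^2\le Y\|F\|_2^2\,p^{o(1)}$.
\end{lemma}

\begin{proof}
We have
$$
\widehat\nu(a,b)=\sum_{y=1}^Y\widehat F(a/y,b/y).
$$
Let $n\in(-p/2,p/2]$ be the integer representing $a+b$. If the term with index $y$ is nonzero, then $n\equiv ky\pmod p$ for an integer $k$ with $0<|ky|<p/2$. Hence $n=ky$, so $n\ne0$ and $y$ divides $n$. The sum therefore has at most $D=\max_{1\le m\le p}\tau(m)$ nonzero terms, where $\tau$ is the divisor function. By the Cauchy inequality,
$$
\|\widehat\nu\|_2^2\le D\sum_{y=1}^Y\,\sum_{a,b\in\F_p}|\widehat F(a/y,b/y)|^2=DY\|\widehat F\|_2^2.
$$
It remains to use the Parseval identity and the divisor bound $D=p^{o(1)}$, see~\cite[Equation~(1.81)]{IwKow}.
\end{proof}

\subsection{Moments of complete character sums}

We use the Weil bound in the following form~\cite[Theorem~11.23]{IwKow}. If $\chi$ has order $d>1$, and a monic polynomial $g\in\F_p[T]$ has $m$ distinct roots in $\overline{\F}_p$ and is not a $d$th power, then
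\begin{equation}\label{eq:Weil}
\Biggl|\sum_{\lambda\in\F_p}\chi(g(\lambda))\Biggr|\le(m-1)p^{1/2}.
\end{equation}

Both estimates below are standard. The second follows by an argument of Davenport and Erd\H os~\cite{DavErd}, and it also appears in~\cite{FSX,ShkShp}.

\begin{lemma}\label{lem:moments}
For weights satisfying~\eqref{eq:weights} we have
\begin{equation}\label{eq:second}
\sum_{x\in\F_p}\Biggl|\sum_{s\in\cS}\alpha_s\chi(s+x)\Biggr|^2\le pS,
\end{equation}
and for integers $r\ge1$ and $1\le Z<p$ we have
\begin{equation}\label{eq:high}
\sum_{\lambda,\mu\in\F_p}\Biggl|\sum_{z=1}^Z\chi(\lambda+z)\overline\chi(\mu+z)\Biggr|^{2r}\ll Z^{2r}p+Z^rp^2.
\end{equation}
\end{lemma}

\begin{proof}
The sum of $\chi(s+x)\overline\chi(t+x)$ over $x\in\F_p$ is $p-1$ if $s=t$. Otherwise it is $-1$, because $(s+x)/(t+x)$ runs through $\F_p\setminus\{1\}$ as $x$ runs through $\F_p\setminus\{-t\}$. So the left side of~\eqref{eq:second} equals $p\sum_s|\alpha_s|^2-|\sum_s\alpha_s|^2$, which is at most $pS$.

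After expansion, the left side of~\eqref{eq:high} becomes
$$
\sum_{z_1,\ldots,z_{2r}=1}^Z\Biggl|\sum_{\lambda\in\F_p}
\chi\Biggl(\prod_{j=1}^r(\lambda+z_j)(\lambda+z_{r+j})^{d-1}\Biggr)\Biggr|^2,
$$
where $d$ is the order of $\chi$. If some value occurs exactly once among $z_1,\ldots,z_{2r}$, then the polynomial has a simple root, and the term is $O(p)$ by~\eqref{eq:Weil}. The other tuples take at most $r$ distinct values. There are $O(Z^r)$ of them, and each contributes at most $p^2$.
\end{proof}

\section{Proofs of main results}

\subsection{Proof of Theorem~\ref{thm:main}}

Set $\alpha_s=0$ for $s\notin\cS$, and put
$$
A(x)=\sum_{s\in\F_p}\alpha_s\chi(s+x),\qquad
Z=\lfloor p^{1/r}\rfloor,\qquad Y=\lfloor X/Z\rfloor.
$$
Since $X\ge p^{1/r}$, we have
\begin{equation}\label{eq:YZ}
1\le YZ\le X,\qquad Y\gg Xp^{-1/r},\qquad Z^r\gg p.
\end{equation}
The Cauchy inequality gives
\begin{equation}\label{eq:Cauchy}
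|W_\chi(\cI,\cS;\balpha,\bbeta)|^2\le X\sum_{x\in\cI}|A(x)|^2.
\end{equation}

Let $\psi$ be as in Lemma~\ref{lem:majorant}. For $1\le y\le Y$ and $1\le z\le Z$ we have $\cI\subseteq\bcI+yz$. Hence, by Lemma~\ref{lem:majorant}(i) and~\eqref{eq:second},
$$
\sum_{x\in\cI}|A(x)|^2\le\sum_{x\in\bcI}|A(x+yz)|^2
\le2\sum_{x\in\F_p}\psi(x)|A(x+yz)|^2+16SX.
$$
Averaging over $y$ and $z$, we obtain
\begin{equation}\label{eq:average}
\sum_{x\in\cI}|A(x)|^2\le\frac{2V}{YZ}+16SX,
\end{equation}
where
$$
V=\sum_{y=1}^Y\sum_{z=1}^Z\sum_{x\in\F_p}\psi(x)|A(x+yz)|^2.
$$

For a function $w$ on $\F_p$ define
$$
F_w(u,v)=\sum_{x\in\F_p}w(x)\,\alpha_{u-x}\,\overline{\alpha_{v-x}},\qquad u,v\in\F_p.
$$
We open the square in $V$ and then substitute $(u,v)=(y\lambda,y\mu)$. As $\chi(y)\overline\chi(y)=1$, this gives
\begin{equation}\label{eq:V}
\begin{split}
V&=\sum_{y=1}^Y\sum_{z=1}^Z\sum_{u,v\in\F_p}F_\psi(u,v)\,\chi(u+yz)\overline\chi(v+yz)\\
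&=\sum_{\lambda,\mu\in\F_p}\nu(\lambda,\mu)\sum_{z=1}^Z\chi(\lambda+z)\overline\chi(\mu+z),
\end{split}
\end{equation}
where $\nu$ is given by~\eqref{eq:nu} with $F=F_\psi$.

We need to bound two norms of $\nu$. First, by Lemma~\ref{lem:majorant}(ii),
\begin{equation}\label{eq:L1}
\|\nu\|_1\le Y\|F_\psi\|_1\le YS^2\|\psi\|_1\ll S^2XY.
\end{equation}
Next, for every $w$ we have
$$
\widehat{F_w}(a,b)=\widehat w(a+b)\sum_{s,t\in\cS}\alpha_s\overline{\alpha_t}\,\ep(-as-bt).
$$
By this identity, Lemma~\ref{lem:majorant}(iii) and the inequality $Y\le X$, the function $F_\psi$ satisfies the hypothesis of Lemma~\ref{lem:dilates}. The same identity, with Lemma~\ref{lem:majorant}(iv) and the Parseval identity, shows that $\|F_\psi\|_2\le16\|F_{\one_{\bcI}}\|_2$. Moreover, by~\eqref{eq:weights}, the quantity $\|F_{\one_{\bcI}}\|_2^2$ is at most the number of solutions of
$$
s_1+x_2=s_2+x_1,\quad t_1+x_2=t_2+x_1,\qquad s_j,t_j\in\cS,\quad x_j\in\bcI,
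$$
which is $\E_3^+(\cS,\cS,\bcI)$. Therefore
\begin{equation}\label{eq:L2}
\|\nu\|_2^2\le Y\,\E_3^+(\cS,\cS,\bcI)\,p^{o(1)}.
\end{equation}

Finally, we write $|\nu|=|\nu|^{1-1/r}|\nu|^{1/r}$ and apply the H\"older inequality to~\eqref{eq:V} with exponents $r/(r-1)$, $2r$ and $2r$. (The conditions on $X$ force $r\ge2$.) By~\eqref{eq:high}, and since $Z^r\gg p$,
$$
|V|^{2r}\ll\|\nu\|_1^{2r-2}\,\|\nu\|_2^2\,Z^{2r}p.
$$
Inserting~\eqref{eq:L1} and~\eqref{eq:L2}, we find that
$$
\frac{|V|}{YZ}\ll S^2X\left(\frac{\E_3^+(\cS,\cS,\bcI)\,p}{S^4X^2Y}\right)^{1/(2r)}p^{o(1)}.
$$
Together with~\eqref{eq:Cauchy}, \eqref{eq:average} and the lower bound on $Y$ in~\eqref{eq:YZ}, this yields
$$
|W_\chi(\cI,\cS;\balpha,\bbeta)|^2\ll
S^2X^2\left(\frac{\E_3^+(\cS,\cS,\bcI)\,p^{(r+1)/r}}{S^4X^3}\right)^{1/(2r)}p^{o(1)}+SX^2.
$$
Taking square roots completes the proof. \qed

\subsection{Proof of Corollary~\ref{cor:range}}

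A solution counted by $\E_3^+(\cS,\cS,\bcI)$ is determined by $(s_1,s_2,t_1,x_1)$, and also by $(s_1,t_1,x_1,x_2)$. Hence
$$
\E_3^+(\cS,\cS,\bcI)\ll S^2X\min\{S,X\}.
$$
Using this in case~(i), and the hypothesis in case~(ii), we get
$$
\frac{\E_3^+(\cS,\cS,\bcI)\,p}{S^4X^3}\le p^{-\eta+o(1)},
$$
where $\eta=\zeta+\xi+\max\{\zeta,\xi\}-1$ and $\eta=2\zeta+2\xi-1$, respectively. In both cases $\eta>0$. Fix an integer $r$ with $1/r<\min\{\zeta,\eta/2\}$. Theorem~\ref{thm:main} then gives the claim for any positive $\delta<\min\{\eta/(8r),\xi/2\}$. \qed

\end{document}
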